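\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\D}{\mathcal D}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the rank of a Sch\"utzenberger group]{On the rank of the
Sch\"utzenberger group of a primitive substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimum number of generators of the Sch\"utzenberger group $G(F)$ of every non-periodic set $F$ defined by a primitive substitution. It is the least rank of a free group through which a power of a return substitution factors, and it is computable. Every open subgroup of $G(F)$ obeys Schreier's formula, although $G(F)$ need not be free. This has consequences for the groups and the decodings of $F$-charged bifix codes. The proof constructs representations over finite fields that are periodic under a given endomorphism of a free group. The same construction shows that twisted Alexander polynomials attain the $L^2$-Thurston norm of the mapping torus of any such injective endomorphism.
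\end{abstract}

\maketitle

\section{Introduction}

A uniformly recurrent set $F$ determines a profinite group $G(F)$, its Sch\"utzenberger group, which is a maximal subgroup of the free profinite monoid~\cite{Alm}. Almeida, Costa, Kyriakoglou and Perrin showed that this group controls what happens to a rational maximal bifix code $Z$ when it is intersected with~$F$~\cite{ACKP}. If the natural map sends $G(F)$ onto the group $G(Z)$ of the code, in which case $Z$ is called \emph{$F$-charged}, then $Z\cap F$ keeps the degree and the group of~$Z$. To know which groups can be obtained in this way one has to know $G(F)$, and the first thing to ask is how many generators it needs. That number is its \emph{rank}.

The group $G(F)$ is always projective~\cite{RS}. For a tree set with alphabet $A$ it is free of rank $|A|$~\cite{AC16}, and $S$-adic representations give upper bounds for the rank of many other examples~\cite{ACG}. When $F$ is defined by a primitive substitution, Almeida and Costa found a finite profinite presentation of $G(F)$, built from an endomorphism of a free group~\cite{AC13}. Such presentations are called \emph{$\omega$-presentations}. They often have superfluous generators, and lower bounds for the rank have come from particular finite quotients. In this way the rank was shown to be three for the Prouhet-Thue-Morse set~\cite{AC13}. Goulet-Ouellet proved that an $\omega$-presentation with nonsingular incidence matrix has no superfluous generator~\cite{GO1}, and he determined the pronilpotent quotients~\cite{GO2}. He also pointed out that no reliable way of finding a minimal $\omega$-presentation was known~\cite[Section~4]{GO1}. Nilpotent quotients cannot settle the matter, as they may all be cyclic while the rank is arbitrarily large (Example~\ref{eg:cyclic}).

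We solve the problem for all primitive substitutions, and in fact for all endomorphisms of free groups of finite rank (Theorems~\ref{t:main} and~\ref{t:substitution}). If $\varphi$ is an endomorphism of the free group $F_G(A)$, then the profinite group that it presents has rank
\begin{equation*}
  r=\min\{\rk L \mid \varphi^{|A|}(F_G(A))\le L\le F_G(A)\}.
\end{equation*}
This number is computable, and so is an $\omega$-presentation with $r$ generators. Moreover, each open subgroup of index $m$ has rank exactly $1+m(r-1)$. It follows that decoding $F$ by an $F$-charged maximal bifix code of degree $d$ produces a Sch\"utzenberger group of rank $1+d(r-1)$ (Corollary~\ref{c:codes}). This is a counterpart, for arbitrary primitive substitutions, of the Cardinality Theorem for Sturmian sets~\cite{BDPRR}.

The difficulty lies in the lower bound. A theorem of Jaikin-Zapirain~\cite{Jai} implies that, if $\varphi$ does not factor through a free group of smaller rank, then its Fox Jacobian is invertible over a division ring. We need a representation over a finite field which is periodic under $\varphi$ and which inverts the Jacobian at every point of its orbit. L\"uck's approximation theorem gives periodic representations in which the Jacobian has nearly full rank, but the small defects may add up along a long orbit. We remove the defect by passing to generic matrices, where ranks are multiples of the dimension. We then return to finite fields through points on which $\varphi$ acts as a Frobenius map. The divisibility argument is familiar from work on noncommutative rank~\cite{IQS}, and the use of Frobenius maps for endomorphisms of free groups is due to Borisov and Sapir~\cite{BS}.

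Section~\ref{sec:prelim} collects definitions and the results that we quote. Section~\ref{sec:periodic} constructs the periodic representations. Section~\ref{sec:main} contains the main results, their consequences for codes, and examples. In Section~\ref{sec:tori} we apply the construction to mapping tori, obtaining an analogue of a theorem of Friedl and Vidussi on $3$-manifolds~\cite{FV}.

\section{Preliminaries}
\label{sec:prelim}

Alphabets are finite. We write $E=F_G(A)$ for the free group on $A$ and $\widehat E$ for its profinite completion. A hat also denotes the continuous extension of a homomorphism. The \emph{rank} $\rk G$ of a group is its minimum number of generators, in the topological sense if $G$ is profinite. The rank of a finitely generated profinite group is the largest rank of its finite continuous quotients. For background, see~\cite{Book,RZ}.

\subsection{The profinite group of an endomorphism}

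Let $\varphi$ be an endomorphism of $E$. The continuous endomorphisms of $\widehat E$ form a profinite monoid, in which $\hat\varphi^{k!}$ converges to an idempotent $\hat\varphi^\omega$. Put
\begin{equation*}
  G_\varphi=\hat\varphi^\omega(\widehat E).
\end{equation*}
This retract of $\widehat E$ has the profinite presentation $\langle A\mid \hat\varphi^\omega(a)=a\ (a\in A)\rangle$, the \emph{$\omega$-presentation} defined by $\varphi$~\cite[Section~3]{GO1}. We have $\rk G_\varphi\le|A|$, and $G_{\varphi^k}=G_\varphi$ for $k\ge1$. The restriction of $\hat\varphi$ to $G_\varphi$ is an automorphism, whose inverse is the restriction of $\lim\hat\varphi^{k!-1}$.

A homomorphism $\rho$ from $E$ to a group is \emph{periodic} (under $\varphi$) if $\rho\varphi^k=\rho$ for some $k\ge1$.

\begin{Lemma}[{cf.~\cite[Proposition 3.2]{AC13}}]\label{l:periodic}
Let $Q$ be a finite group. A homomorphism $\rho\colon E\to Q$ is periodic if and only if $\hat\rho\hat\varphi^\omega=\hat\rho$. Consequently, $\rho\mapsto\hat\rho|_{G_\varphi}$ is a bijection from the periodic homomorphisms $E\to Q$ onto the continuous homomorphisms $G_\varphi\to Q$, and it preserves images.
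\end{Lemma}

\begin{proof}
Consider the transformation $\rho\mapsto\rho\varphi$ of the finite set $\Hom(E,Q)$. For large $k$, its $k!$-th power is $\rho\mapsto\hat\rho\hat\varphi^\omega|_E$, and the fixed points of that power are the periodic homomorphisms. The second assertion follows because $\hat\varphi^\omega$ is a retraction onto $G_\varphi$.
\end{proof}

\begin{Lemma}\label{l:exchange}
If $\alpha\colon E\to E'$ and $\beta\colon E'\to E$ are homomorphisms between free groups of finite rank, then $G_{\beta\alpha}\simeq G_{\alpha\beta}$. In particular, if $\varphi(E)\le L\le E$ and $L$ has finite rank, then $G_\varphi\simeq G_{\varphi|_L}$, and so $\rk G_\varphi\le\rk L$.
\end{Lemma}

\begin{proof}
Since $\hat\alpha(\hat\beta\hat\alpha)^\omega=(\hat\alpha\hat\beta)^\omega\hat\alpha$, the map $\hat\alpha$ sends $G_{\beta\alpha}$ into $G_{\alpha\beta}$. Likewise, $\hat\beta$ sends $G_{\alpha\beta}$ into $G_{\beta\alpha}$. Both composites of these restrictions are automorphisms, so both restrictions are isomorphisms. For the special case, let $\alpha\colon E\to L$ be given by $\varphi$ and let $\beta$ be the inclusion.
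\end{proof}

\subsection{Substitutions and charged codes}

If $F\subseteq A^*$ is uniformly recurrent, then the set $J(F)=\overline F\setminus A^*$ is a regular $\mathcal J$-class of the free profinite monoid $\widehat{A^*}$. The group $G(F)$ is any of its maximal subgroups.

A substitution $\varphi\colon A^*\to A^*$ is also regarded as an endomorphism of $E$. If it is primitive, the factors of the words $\varphi^k(a)$ form a uniformly recurrent set $F=F(\varphi)$. The substitution is \emph{proper} if $\varphi^k(A)\subseteq bA^*\cap A^*c$ for some $k\ge 1$ and some letters $b,c$.

For any primitive $\varphi$, there are letters $b,c$ with $cb\in F$ and a least $k\ge1$ such that $\varphi^k(b)$ starts with $b$ and $\varphi^k(c)$ ends with $c$. Consider the words $w$ such that $cwb$ belongs to $F$ and has exactly two occurrences of $cb$, one at each end. They form a finite code, and $\varphi^k$ preserves the submonoid it generates. The substitution so induced is a \emph{return substitution} of~$\varphi$. It can be computed from $\varphi$ (see~\cite{GO1}).

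\begin{Thm}[{\cite[Theorems 6.2 and 6.4]{AC13}}]\label{t:AC}
Let $\varphi$ be a primitive substitution such that $F=F(\varphi)$ is not periodic. Then $G(F)\simeq G_{\varphi'}$ for every return substitution $\varphi'$ of $\varphi$. If $\varphi$ is proper, then $G(F)\simeq G_\varphi$.
\end{Thm}

For periodic sets, $G(F)$ is the free profinite group of rank one.

Let $Z$ be a rational maximal bifix code of degree $d$. Its group $G(Z)$ is a maximal subgroup of the minimum ideal of the syntactic monoid of $Z^*$. It acts transitively on its image in the minimal automaton of $Z^*$, a set of $d$ states~\cite{BPR}. The code is \emph{$F$-charged} if the continuous extension of the syntactic homomorphism maps a maximal subgroup of $J(F)$ onto such a group. In that case, for $F$ uniformly recurrent, $X=Z\cap F$ is a finite $F$-maximal bifix code whose $F$-group $G_F(X)$ is isomorphic to $G(Z)$~\cite[Section~4]{ACKP}.

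\subsection{Reduced endomorphisms}

Say that an endomorphism $\psi$ of $E$ is \emph{reduced} if $\psi(E)$ lies in no subgroup of $E$ of rank less than $\rk E$. The image then has rank $\rk E$, so $\psi$ is injective, free groups of finite rank being Hopfian. The next lemma refines the reduction of~\cite[Section~3]{GO1}, where an endomorphism is restricted to its own image.

\begin{Lemma}\label{l:reduction}
Given an endomorphism $\varphi$ of $E$, one can compute a basis of a subgroup $L$ of finite rank such that $\varphi^{|A|}(E)\le L$, $\varphi(L)\le L$, the endomorphism $\psi=\varphi|_L$ of $L$ is reduced, and $G_\psi\simeq G_\varphi$.
\end{Lemma}

\begin{proof}
Let $H\le H'\le E$, with $H$ of finite rank. The image of the Stallings graph of $H$ in that of $H'$ defines a free factor of $H'$ containing $H$. So a subgroup of least rank containing $H$ is found by inspecting the finitely many folded quotients of the Stallings graph of $H$ (cf.~\cite{MVW}).

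Put $L_0=E$. As long as $\varphi|_{L_j}$ is not reduced, compute $L_{j+1}$ such that $\varphi(L_j)\le L_{j+1}\le L_j$ and $\rk L_{j+1}<\rk L_j$. Then $\varphi(L_{j+1})\le L_{j+1}$ and $\varphi^{j+1}(E)\le L_{j+1}$. By Lemma~\ref{l:exchange}, this step does not change the associated profinite group. The process stops after at most $|A|$ steps.
\end{proof}

\subsection{The Jacobian}

The Fox derivatives $\partial w/\partial b\in\ZZ E$ of $w\in E$ are defined by $w-1=\sum_{b\in A}(\partial w/\partial b)(b-1)$. The \emph{Jacobian} of an endomorphism $\psi$ is the matrix
\begin{equation*}
  J_\psi=\bigl(\partial\psi(a)/\partial b\bigr)_{a,b\in A}.
\end{equation*}
If $\rho$ is a representation of $E$ of dimension $d$ and $M$ is an $s\times s$ matrix over $\ZZ E$, then $\rho(M)$ is the $sd\times sd$ matrix obtained by applying $\rho$ to the entries.

Let $\D(E)$ be the division closure of $\QQ E$ in the algebra of operators affiliated with the von Neumann algebra of $E$. It is a division ring~\cite{Lin}, and the rank of a matrix over it is the von Neumann rank. A square matrix over $\QQ E$ is \emph{full} if it is invertible over $\D(E)$. Until Section~\ref{sec:tori}, the next two theorems are all that we need to know about this notion.

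\begin{Thm}[{Jaikin-Zapirain~\cite[Corollary 1.2]{Jai}}]\label{t:Jaikin}
Let $H$ be a subgroup of $E$ of finite rank which lies in no subgroup of smaller rank. Then:
\begin{enumerate}
\item $\rk(H\cap L)\le\rk L$ for every subgroup $L$ of $E$ of finite rank;\label{i:inert}
\item the natural map $\D(E)\otimes_{\QQ H}I_H\to\D(E)\otimes_{\QQ E}I_E$ is injective, where $I_H$ and $I_E$ are the rational augmentation ideals.\label{i:independent}
\end{enumerate}
\end{Thm}

If $\psi$ is reduced, the theorem applies to $H=\psi(E)$. In the bases $(\psi(a)-1)_a$ and $(b-1)_b$, the map in~\eqref{i:independent} has matrix $J_\psi$. Thus \emph{the Jacobian of a reduced endomorphism is full}.

\begin{Thm}[L\"uck~\cite{Luck94}]\label{t:Luck}
Let $N_1\ge N_2\ge\cdots$ be normal subgroups of finite index of $E$ with trivial intersection, and let $\lambda_i$ be the permutation representation of $E$ on $\QQ[E/N_i]$. If $M$ is a full $s\times s$ matrix over $\ZZ E$, then $\rank\lambda_i(M)/[E:N_i]$ converges to $s$.
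\end{Thm}

\subsection{Generic matrices and finite fields}

Fix $d\ge1$, and for each $a\in A$ let $\xi_a$ be a $d\times d$ matrix of indeterminates, all distinct and commuting. Let $\QQ(x)$ be the field of rational functions in these indeterminates.

\begin{Thm}[{Amitsur; see~\cite[Section 3.2]{Row}}]\label{t:Amitsur}
Some subring of $M_d(\QQ(x))$ containing the matrices $\xi_a$ is a division ring.
\end{Thm}

The next result expresses the residual finiteness of mapping tori.

\begin{Thm}[{Borisov and Sapir~\cite[Theorem 1.2 and Lemma 2.2]{BS}}]\label{t:BS}
Let $\psi$ be an injective endomorphism of $E$. For every $w\in E\setminus\{1\}$, there is a periodic homomorphism $\rho$ from $E$ to a finite group such that $\rho(w)\ne1$.
\end{Thm}

\begin{Thm}[{Hrushovski; see~\cite{Var} and~\cite[Section 1]{BS}}]\label{t:Hrushovski}
Let $V$ be an absolutely irreducible variety and $\Psi\colon V\to V$ a dominant morphism, both defined over $\FF_p$. Let $\mathrm{Fr}$ be the Frobenius map. The points $v\in V(\overline{\FF}_p)$ such that $\Psi(v)=\mathrm{Fr}^j(v)$ for some $j\ge1$ form a Zariski dense set.
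\end{Thm}

\section{Periodic representations}
\label{sec:periodic}

In this section, $E$ has rank $n\ge1$, the endomorphism $\psi$ of $E$ is injective, and $M$ is a full $s\times s$ matrix over $\ZZ E$.

\subsection{The generic representation}

Identify the $d$-dimensional representations of $E$ with the points of $\GL_d^A$. The coordinate ring of this scheme is the ring $R_d$ obtained from the integer polynomials in the entries of the $\xi_a$ by inverting the determinants $\det\xi_a$. The \emph{generic representation} $\xi\colon E\to\GL_d(R_d)$ maps $a$ to $\xi_a$. The point of the next lemma is that $d$ does not depend on $k$.

\begin{Lemma}\label{l:generic}
There is $d\ge1$ such that the element $\det\bigl(\xi\psi^k(M)\bigr)$ of $R_d$ is nonzero for infinitely many $k$.
\end{Lemma}

\begin{proof}
A direct product of finitely many periodic homomorphisms is periodic. Hence Theorem~\ref{t:BS} provides periodic homomorphisms onto finite groups whose kernels form a descending chain with trivial intersection. Compose them with the regular representations of these groups. By Theorem~\ref{t:Luck}, we obtain a representation $\lambda\colon E\to\GL_d(\QQ)$ and an integer $m\ge1$ such that
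\begin{equation*}
  \lambda\psi^m=\lambda\qquad\text{and}\qquad\rank\lambda(M)>(s-1)d.
\end{equation*}
Let $k$ be a multiple of $m$. Evaluation at the point $\lambda$ sends $\xi\psi^k(M)$ to $\lambda\psi^k(M)=\lambda(M)$. Evaluation cannot increase the rank, so the rank of $\xi\psi^k(M)$ over $\QQ(x)$ exceeds $(s-1)d$.

Let $\Delta$ be the division ring of Theorem~\ref{t:Amitsur}. It contains $\xi(E)$, so $\xi\psi^k(M)$ is an $s\times s$ matrix over $\Delta$. Invertible row and column operations over $\Delta$ turn it into a diagonal matrix with entries $0$ and $1$. Its rank over $\QQ(x)$ is therefore a multiple of $d$, and so it equals $sd$.
\end{proof}

\subsection{Representations over finite fields}

\begin{Thm}\label{t:periodic}
Let $\psi$ be an injective endomorphism of $E$ and let $M$ be a full matrix over $\ZZ E$. There is $d\ge1$ with the following property. For every sufficiently large prime $p$, there are a power $q$ of $p$ and a periodic representation $\rho\colon E\to\GL_d(\FF_q)$ such that $\rho\psi^i(M)$ is invertible for all $i\ge0$.
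\end{Thm}

\begin{proof}
Take $d$ as in Lemma~\ref{l:generic}, and fix $k\ge nd^2$ with $\det(\xi\psi^k(M))\neq0$. The formulas
\begin{equation*}
  \Psi(\rho)=\rho\psi\qquad\text{and}\qquad f(\rho)=\det\rho(M)
\end{equation*}
define a morphism $\Psi$ from $\GL_d^A$ to itself and a regular function $f$, both over~$\ZZ$. By the choice of $k$, the function $f\circ\Psi^k$ is nonzero. It stays nonzero modulo every sufficiently large prime. Fix such a prime $p$ and work over $\overline{\FF}_p$.

Let $V_i$ be the Zariski closure of the image of $\Psi^i$ in $\GL_d^A$. These varieties are irreducible and defined over $\FF_p$. They form a descending chain in which $V_{i+1}$ is the closure of $\Psi(V_i)$. So the chain is constant once two consecutive terms agree, and until then the dimension drops at every step. As $\dim V_0=nd^2\le k$, the morphism $\Psi$ restricts to a dominant morphism $V_k\to V_k$. Since $f\circ\Psi^k\ne0$, the function $f$ does not vanish identically on $V_k$.

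By Theorem~\ref{t:Hrushovski}, there is $\rho\in V_k$ such that $f(\rho)\ne0$ and $\rho\psi=\tau\rho$, where $\tau$ raises all matrix entries to some power $p^j$. By induction, $\rho\psi^i=\tau^i\rho$ for all $i\geq 0$, whence
\begin{equation*}
  \det\bigl(\rho\psi^i(M)\bigr)=f(\rho)^{p^{ij}}\ne0.
\end{equation*}
Finally, the entries of the matrices $\rho(a)$ lie in a finite field $\FF_q$. Some positive power of $\tau$ fixes $\GL_d(\FF_q)$ pointwise, so $\rho$ is periodic.
\end{proof}

\section{Main results}
\label{sec:main}

We bound the rank from below by the classical device of counting the lifts of a homomorphism to a semidirect product.

\begin{Prop}\label{p:reduced}
If $\psi$ is a reduced endomorphism of $E$, then $\rk G_\psi=\rk E$.
\end{Prop}

\begin{proof}
We may assume that $n=\rk E$ is positive. Since $\psi$ is injective and $J_\psi$ is full, Theorem~\ref{t:periodic} gives a periodic $\rho\colon E\to Q$, where $Q=\GL_d(\FF_q)$, such that every matrix $\rho\psi^i(J_\psi)$ is invertible. Let $W=\FF_q^d$.

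A \emph{lift} of a homomorphism $\sigma$ with values in $Q$ is a homomorphism to $W\rtimes Q$ of the form $w\mapsto(z(w),\sigma(w))$. When the domain is $E$, the lifts of $\sigma$ correspond bijectively to the vectors $(z(a))_{a\in A}\in W^A$. From $z(uv)=z(u)+\sigma(u)z(v)$ we get
\begin{equation*}
  z(w)=\sum_{b\in A}\sigma(\partial w/\partial b)\,z(b).
\end{equation*}
So composition with $\psi$ sends lifts of $\sigma$ to lifts of $\sigma\psi$, and on $W^A$ it is multiplication by $\sigma(J_\psi)$. It is a bijection whenever $\sigma=\rho\psi^i$.

Choose $m\geq 1$ with $\rho\psi^m=\rho$. Then composition with $\psi^m$ permutes the $|W|^n$ lifts of $\rho$, so all of them are periodic. By Lemma~\ref{l:periodic}, they give $|W|^n$ distinct continuous lifts of $\hat\rho|_{G_\psi}$. A continuous lift is determined by its values on a generating set, so there are at most $|W|^{\rk G_\psi}$ of them. Therefore $\rk G_\psi\ge n$. The opposite inequality holds for every endomorphism.
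\end{proof}

\begin{Thm}\label{t:main}
Let $\varphi$ be an endomorphism of $E=F_G(A)$. Take any $k\ge|A|$, and let $r$ be the least rank of a subgroup of $E$ containing $\varphi^k(E)$.
\begin{enumerate}
\item The group $G_\varphi$ has rank $r$.\label{i:rank}
\item One can compute from $\varphi$ the number $r$ and an $\omega$-presentation of $G_\varphi$ with $r$ generators.\label{i:compute}
\item Every open subgroup of index $m$ of $G_\varphi$ has rank $1+m(r-1)$.\label{i:Schreier}
\end{enumerate}
\end{Thm}

\begin{proof}
Lemma~\ref{l:exchange}, applied to $\varphi^k$, gives $\rk G_\varphi\le r$. Let $L$ and $\psi$ be as in Lemma~\ref{l:reduction}. Then $\varphi^k(E)\le L$, and so Proposition~\ref{p:reduced} gives
\begin{equation*}
  r\le\rk L=\rk G_\psi=\rk G_\varphi.
\end{equation*}
This proves~\eqref{i:rank} and~\eqref{i:compute}.

For~\eqref{i:Schreier}, replacing $\varphi$ by $\psi$, we may assume that $\varphi$ is reduced, so that $r=\rk E$. Let $U$ be an open subgroup of index $m$ of $G_\varphi$. There are finitely many such subgroups, and the automorphism induced by $\hat\varphi$ permutes them. Choose $j\ge1$ with $\hat\varphi^j(U)=U$. Let $\pi\colon\widehat E\to G_\varphi$ be the retraction $\hat\varphi^\omega$, and put $E_1=E\cap\pi^{-1}(U)$. This subgroup has index $m$ in $E$. Thus it is free of rank $1+m(r-1)$, and its profinite completion is $\pi^{-1}(U)$.

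Since $\pi$ commutes with $\hat\varphi$, an element $w$ of $E$ belongs to $E_1$ if and only if $\varphi^j(w)$ does. Hence $\varphi^j$ restricts to an injective endomorphism $\varphi_1$ of $E_1$, and
\begin{equation}\label{eq:intersection}
  \varphi^j(E)\cap E_1=\varphi_1(E_1).
\end{equation}
The idempotent $\hat\varphi_1^\omega$ is the restriction of $\pi$ to $\pi^{-1}(U)$, so $G_{\varphi_1}=U$. By Proposition~\ref{p:reduced}, it remains to show that $\varphi_1$ is reduced.

The subgroup $H=\varphi^j(E)$ has rank $r$. It lies in no subgroup of smaller rank, by Lemma~\ref{l:exchange} and because $G_{\varphi^j}=G_\varphi$ has rank $r$. Suppose that $\varphi_1(E_1)\le L_1\le E_1$, with $L_1$ of finite rank. By~\eqref{eq:intersection}, we have $H\cap L_1=\varphi_1(E_1)$. Theorem~\ref{t:Jaikin}\eqref{i:inert} now yields $\rk L_1\ge\rk\varphi_1(E_1)=\rk E_1$, as required.
\end{proof}

Combining Theorems~\ref{t:AC} and~\ref{t:main}, we obtain the result announced in the title.

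\begin{Thm}\label{t:substitution}
Let $\varphi$ be a primitive substitution such that $F=F(\varphi)$ is not periodic. Let $\varphi'$ be a return substitution of $\varphi$, or $\varphi$ itself if it is proper, and let $B$ be the alphabet of $\varphi'$. The rank $r$ of $G(F)$ is the least rank of a subgroup of $F_G(B)$ containing the words $(\varphi')^{|B|}(b)$, for $b\in B$. An $\omega$-presentation of $G(F)$ with $r$ generators exists and can be computed from $\varphi$. Every open subgroup of index $m$ of $G(F)$ has rank $1+m(r-1)$.\qed
\end{Thm}

\begin{Rmk}
It is essential that a single endomorphism is iterated. The endomorphisms $\sigma_k$ of $F_G(\{a,b\})$ given by $\sigma_k(a)=a^{k!}b^{k!}$ and $\sigma_k(b)=a^{k!}b^{2\cdot k!}$ are injective, so they and all their composites are reduced. However, for each finite group $Q$ and all large $k$, every homomorphism to $Q$ is trivial on the image of $\sigma_k$. Therefore $\bigcap_k\hat\sigma_1\cdots\hat\sigma_k(\widehat E)$ is the trivial group.
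\end{Rmk}

We now return to codes. If $X\subseteq F$ is a finite code and $\beta\colon B^*\to A^*$ maps $B$ bijectively onto $X$, then the \emph{decoding} of $F$ by $X$ is the set $F_X=\beta^{-1}(F)$. Costa proved that $F_X$ is uniformly recurrent when $F$ is uniformly recurrent and $X=Z\cap F$ for an $F$-charged rational maximal bifix code $Z$~\cite{Cos}.

\begin{Cor}\label{c:codes}
Let $\varphi$, $F$ and $r$ be as in Theorem~\ref{t:substitution}.
\begin{enumerate}
\item Let $Z$ be an $F$-charged rational maximal bifix code of degree $d$, and let $X=Z\cap F$. Then $\rk G_F(X)\le r$ and $\rk G(F_X)=1+d(r-1)$.\label{i:decoding}
\item If $\varphi$ is proper, then some $F$-charged group code $Z$ satisfies $\rk G_F(Z\cap F)=r$.\label{i:sharp}
\end{enumerate}
\end{Cor}

\begin{proof}
\eqref{i:decoding} The inequality holds because $G_F(X)\simeq G(Z)$ is a quotient of $G(F)$. For the equality, by Theorem~\ref{t:substitution} it suffices to embed $G(F_X)$ in $G(F)$ as an open subgroup of index $d$.

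Let $H$ be a maximal subgroup of $J(F)$, with identity $e$. Every idempotent of $\overline F$ belongs to $\overline{X^*}$~\cite[Section~2]{ACKP}, and $\hat\beta\colon\widehat{B^*}\to\overline{X^*}$ is an isomorphism~\cite{MSW}. So $e=\hat\beta(e')$ for an idempotent $e'\neq1$. The set $\overline{X^*}$ is open, as $X^*$ is rational, and therefore $e$ is a limit of words of $F\cap X^*$. It follows that $e'\in J(F_X)$. The closed subsemigroup $H\cap\overline{X^*}$ of $H$ is a group, so it is the image under $\hat\beta$ of the maximal subgroup containing $e'$. Thus $G(F_X)\simeq H\cap\overline{X^*}$.

As $F$ is factorial, we have $F\cap Z^*=F\cap X^*$. Since $\overline{Z^*}$ is also open, this gives $H\cap\overline{X^*}=H\cap\overline{Z^*}$. The latter group is the stabilizer of the initial state in the action of $H$ on the image of $e$ in the minimal automaton of $Z^*$. Because $Z$ is $F$-charged, this action is transitive of degree $d$. So the stabilizer has index $d$.

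\eqref{i:sharp} Since $G_\varphi$ has rank $r$, Lemma~\ref{l:periodic} provides a periodic homomorphism $\rho$ from $E$ onto a finite group $Q$ of rank $r$. Let $Z$ be the group code such that $Z^*=A^*\cap\ker\rho$. Its syntactic homomorphism is $\eta=\rho|_{A^*}$, and $G(Z)=Q$.

Consider the pseudowords $w_a=\lim\varphi^{k!}(a)$, for $a\in A$, which belong to $J(F)$. As $\varphi$ is proper, there are letters $b,c$ such that each $w_a$ has $w_b$ as a prefix and $w_c$ as a suffix. By stability, all the $w_a$ lie in one $\mathcal H$-class $H$. It is a group, because $w_aw_{a'}\in J(F)$ whenever $aa'\in F$. Periodicity gives $\hat\eta(w_a)=\rho(a)$, whence $\hat\eta(H)=Q$. So $Z$ is $F$-charged, and $G_F(Z\cap F)\simeq Q$.
\end{proof}

In examples, the rank can often be read from one determinant. Let $P_\varphi$ be the determinant of the image of $J_\varphi$ in the ring of Laurent polynomials in commuting variables $a\in A$. Setting all variables equal to $1$ gives the determinant of the incidence matrix, which is the quantity used in~\cite{GO1}.

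\begin{Cor}\label{c:determinant}
If $P_\varphi\ne0$, then $\rk G_\varphi=|A|$.
\end{Cor}

\begin{proof}
If $\varphi(E)$ lies in a subgroup of rank $m<|A|$, then the chain rule for Fox derivatives writes $J_\varphi$ as the product of an $|A|\times m$ matrix and an $m\times|A|$ matrix, so $P_\varphi=0$. Hence $\varphi$ is reduced, and Proposition~\ref{p:reduced} applies.
\end{proof}

\begin{Example}
Let $F$ be the Prouhet-Thue-Morse set. By~\cite[Section~3]{GO1}, we have $G(F)\simeq G_\psi$, where $\psi(a)=acbba$, $\psi(b)=baacb$ and $\psi(c)=c$. The incidence matrix is singular, but
\begin{equation*}
  P_\psi=(1+ab^2c)(1+a^2bc)-abc(1+a)(1+b)=(1-abc)(1-a^2b^2c).
\end{equation*}
We recover the equality $\rk G(F)=3$ of~\cite{AC13}, and find that the open subgroups of index $m$ have rank $2m+1$. The last example of~\cite{ACKP} is an $F$-charged code of degree $5$ with group $A_5$. The Sch\"utzenberger group of the corresponding decoding therefore has rank $11$.
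\end{Example}

\begin{Example}\label{eg:cyclic}
For $n\ge2$, consider the proper primitive substitution
\begin{equation*}
  \varphi(a_i)=a_1\cdot a_ia_{i+1}\cdots a_na_1\cdots a_{i-1}\cdot a_1\qquad(1\le i\le n).
\end{equation*}
These $n$ words have the same commutative image. So a periodic homomorphism to an abelian group takes the same value on all letters, and every finite nilpotent quotient of $G_\varphi$ is cyclic.

Row $i$ of the commutative Jacobian is $e_1+a_1(e_i+v_i)$, where $e_i$ is the $i$-th unit vector and the entries of $v_i$ are polynomials without constant term. Subtracting the first row from the others shows that $P_\varphi/a_1^{n-1}$ is a polynomial with constant term $1$. Hence $\varphi$ is reduced and $\rk G_\varphi=n$.

The set $F(\varphi)$ is not periodic. Otherwise, for large $k$, the long common prefix of the words $\varphi^k(a_i)$ would force them to be powers of a single word, contradicting the injectivity of $\varphi$. So $G(F(\varphi))$ has rank $n$.
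\end{Example}

\section{Mapping tori}
\label{sec:tori}

Let $\psi$ be an injective endomorphism of a nontrivial free group $E$ of finite rank. Its \emph{mapping torus} is the group
\begin{equation*}
  \Gamma=\langle E,t\mid twt^{-1}=\psi(w)\ (w\in E)\rangle.
\end{equation*}
Let $\chi_0\colon\Gamma\to\ZZ$ send $t$ to $1$ and $E$ to $0$. Its kernel is $K=\bigcup_{j\ge0}t^{-j}Et^j$. The same pair $(\Gamma,\chi_0)$ may arise from free groups of different ranks, which we call its \emph{bases}.

\begin{Cor}
The least rank of a base of $(\Gamma,\chi_0)$ is the rank of the kernel of $\hat\chi_0\colon\widehat\Gamma\to\widehat\ZZ$.
\end{Cor}

\begin{proof}
Let $\widehat\ZZ$ act on $G_\psi$ through $\hat\psi$. The assignments $w\mapsto\hat\psi^\omega(w)$ and $t\mapsto1\in\widehat\ZZ$ define a homomorphism $\Gamma\to G_\psi\rtimes\widehat\ZZ$ with dense image. Every homomorphism from $\Gamma$ to a finite group is periodic on $E$, so it factors through this one by Lemma~\ref{l:periodic}. Thus $\widehat\Gamma\simeq G_\psi\rtimes\widehat\ZZ$ and $\ker\hat\chi_0\simeq G_\psi$. This argument applies to every base, so no base has rank less than $\rk G_\psi$.

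The subgroup $L$ given by Lemma~\ref{l:reduction} satisfies $K=\bigcup_jt^{-j}Lt^j$, so it is a base. By Proposition~\ref{p:reduced}, it has rank $\rk G_\psi$.
\end{proof}

We conclude by treating all epimorphisms $\chi\colon\Gamma\to\ZZ$ at once. The $L^2$-Betti number $b_1^{(2)}(\ker\chi)$ plays for $\Gamma$ the role of the Thurston norm of $\chi$~\cite{FK}. If $W$ is a finite-dimensional representation of $\Gamma$, then $\dim H_1(\ker\chi;W)$, when finite, is the degree of the Alexander polynomial of $\chi$ twisted by~$W$. Inequalities between invariants of these two kinds appear in~\cite{FK,KS}. We show that equality is attained over finite fields.

We use the following facts, for which see~\cite{Lin} and~\cite[Chapter~10]{Luck02}.
\begin{enumerate}
\item[(a)] The ring $\D(\Gamma)$, defined as for $E$, is a division ring. For $N\le\Gamma$, the division subring generated by $N$ is $\D(N)$, and $b_1^{(2)}(N)$ is the dimension of $H_1(N;\D(N))$ over $\D(N)$.
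\item[(b)] If $\Gamma=N\rtimes\langle s\rangle$ with $s$ of infinite order, then $\D(N)$ and $s^{\pm1}$ generate a skew Laurent polynomial ring $\D(N)[s^{\pm1}]$, whose Ore ring of fractions is $\D(\Gamma)$.
\item[(c)] The ring $\D(E)$ is the universal field of fractions of $\QQ E$. Hence a ring homomorphism defined on $\QQ E$ which inverts all full matrices extends to $\D(E)$~\cite[Chapter~7]{Cohn}.
\item[(d)] We have $b_1^{(2)}(\Gamma)=0$~\cite[Theorem~1.39]{Luck02}.
\end{enumerate}

\begin{Prop}\label{p:embedding}
There are representations $\sigma_i\colon\Gamma\to\GL_{d_i}(k_i)$, for $i\ge1$, where each $k_i$ is the algebraic closure of a finite field, such that the induced homomorphism from $\ZZ\Gamma$ to the ring
\begin{equation*}
  \mathcal R=\prod_iM_{d_i}(k_i)\Big/\bigoplus_iM_{d_i}(k_i)
\end{equation*}
extends to $\D(\Gamma)$.
\end{Prop}

\begin{proof}
Enumerate the full matrices over $\ZZ E$. Apply Theorem~\ref{t:periodic} to the block diagonal sum of the first $i$ of them, obtaining a representation $\rho_i$ of period~$m_i$. Put $\sigma_i=\bigoplus_{0\le j<m_i}\rho_i\psi^j$. A block permutation matrix $T_i$ conjugates $\sigma_i$ to $\sigma_i\psi$. So, for any nonzero $z_i\in k_i$, we can extend $\sigma_i$ to $\Gamma$ by $\sigma_i(t)=z_iT_i$. The restriction to $K$ does not depend on $z_i$.

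Every full matrix over $\ZZ E$, and in particular every nonzero integer, becomes invertible over $\mathcal R$. By~(c), we get a homomorphism $\D(E)\to\mathcal R$. Conjugating by powers of $(T_i)_i$ gives homomorphisms $\D(t^{-j}Et^j)\to\mathcal R$. Each is determined by its values on group elements, so they are compatible. Together they define a homomorphism $\D(K)\to\mathcal R$ under which conjugation by $t$ corresponds to conjugation by $(T_i)_i$. For any choice of the $z_i$, it extends to $\D(K)[t^{\pm1}]$.

Enumerate the nonzero elements of this countable ring. Given one of them, $g=\sum_jc_jt^j$, choose sequences $(c_{j,i})_i$ representing the images of its nonzero coefficients, and put
\begin{equation*}
  g_i(z)=\det\Bigl(\sum_jc_{j,i}T_i^jz^j\Bigr)\in k_i[z^{\pm1}].
\end{equation*}
The leading coefficient of $g$ is a unit, so $g_i\ne0$ for all large $i$. Since $k_i$ is infinite, we can choose $z_i$ so that $g_i(z_i)\ne0$ whenever $g$ is among the first $i$ elements and $g_i\ne0$. Then every nonzero $g$ becomes a unit of $\mathcal R$, and~(b) completes the proof.
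\end{proof}

\begin{Thm}\label{t:Alexander}
Let $\Gamma$ be the mapping torus of an injective endomorphism of a nontrivial free group of finite rank. There is a sequence $(W_i)_i$ of nonzero finite-dimensional representations of $\Gamma$ over finite fields such that, for every epimorphism $\chi\colon\Gamma\to\ZZ$ and all sufficiently large $i$,
\begin{equation*}
  \dim H_1(\ker\chi;W_i)=b_1^{(2)}(\ker\chi)\cdot\dim W_i.
\end{equation*}
\end{Thm}

\begin{proof}
Let $W_i$ be the space of row vectors on which $\Gamma$ acts through the representation $\sigma_i$ of Proposition~\ref{p:embedding}. It is defined over a finite subfield of $k_i$, since $\Gamma$ is finitely generated, and dimensions may be computed over $k_i$.

Let $N=\ker\chi$, choose $s$ with $\chi(s)=1$, and put $\Lambda=\D(N)[s^{\pm1}]$. As $\Gamma$ is finitely presented, $\ZZ$ has a partial resolution $C=(C_2\to C_1\to C_0)$ by finitely generated free $\ZZ\Gamma$-modules. Since $\Lambda=\D(N)\otimes_{\ZZ N}\ZZ\Gamma$, we have
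\begin{equation*}
  H_1(\Lambda\otimes_{\ZZ\Gamma}C)=H_1(N;\D(N)).
\end{equation*}
The ring $\Lambda$ is a left and right principal ideal domain, so its matrices can be diagonalized by invertible row and column operations. Therefore $\Lambda\otimes C$ is isomorphic to a direct sum of complexes of two kinds: a copy of $\Lambda$ in a single degree, or multiplication $\Lambda\to\Lambda$ by a nonzero polynomial. By~(d), no summand of the first kind is in degree one. Let $g_1,\ldots,g_u$ be the polynomials going from degree two to degree one. By~(a),
\begin{equation*}
  b_1^{(2)}(N)=\sum_{j=1}^u\deg g_j,
\end{equation*}
where the degree of a Laurent polynomial is the difference between its extreme exponents.

Let $\Lambda_i=M_{d_i}(k_i)[s^{\pm1}]$, where $s$ acts on coefficients as conjugation by $\sigma_i(s)$. The decomposition of $\Lambda\otimes C$ is expressed by finitely many matrix identities over $\Lambda$. Apply the homomorphism $\D(\Gamma)\to\mathcal R$ to their coefficients. For all large $i$, we obtain a decomposition of $\Lambda_i\otimes C$ of the same shape, in which every polynomial keeps its degree and has invertible extreme coefficients. Multiplication by such a polynomial, of degree $\delta$, is injective on $\Lambda_i$ and has a cokernel of dimension $d_i^2\delta$ over $k_i$. Hence
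\begin{equation*}
  \dim H_1(N;M_{d_i}(k_i))=\dim H_1(\Lambda_i\otimes C)=d_i^2\,b_1^{(2)}(N).
\end{equation*}
As a right $N$-module, $M_{d_i}(k_i)$ is the direct sum of $d_i$ copies of $W_i$. Dividing by $d_i$ gives the result.
\end{proof}

\end{document}
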